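\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{Id}}
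\newcommand{\nf}{\mathrm{nf}}
\newcommand{\jet}{\mathrm{jet}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[A short proof of KAM on the sphere]{A short proof of the KAM theorem for clustered frequencies and for the Klein--Gordon equation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KAM theory, Klein--Gordon equation, multiple eigenvalues, homological equation.}

\begin{document}

\begin{abstract}
We give a short proof of Gr\'ebert's abstract KAM theorem for Hamiltonian PDEs whose normal frequencies form clusters of unbounded size, and of its application to the Klein--Gordon equation on $\Sp^2$. The homological equation is solved by integrating along the flow of the normal form, which is an isometry for the norms involved. The same proof covers spheres of any dimension.
\end{abstract}

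\maketitle
\tableofcontents

\section{Introduction.}

KAM theory for Hamiltonian PDEs began with equations in one space variable \cite{K,P96}. In higher dimension the normal frequencies have growing multiplicities. Bourgain \cite{B} built quasi-periodic solutions on tori by a method which leaves their stability open, and this line of work was extended to homogeneous manifolds in \cite{BCP}. Linearly stable tori for the Schr\"odinger equation on a torus are due to Eliasson and Kuksin \cite{EK}. They cut each eigenspace into pieces of bounded diameter, and no such cutting is available on a sphere.

The KAM theorem of Gr\'ebert \cite{G} takes whole eigenspaces as blocks, and applies to the Klein--Gordon equation on $\Sp^2$. Gr\'ebert and Paturel \cite{GP} reached all spheres with a variant of it. These are the only proofs that we know. Short proofs of KAM theorems exist in finite dimension \cite{P09,F,AS}, but they do not deal with normal frequencies of this kind.

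\medskip

The difficulty lies in the homological equation
$$\frac{\dd}{\dd t}\,S\circ\phi^t\Big|_{t=0}=F,$$
where $\phi^t$ is the flow of the current normal form and $F$ is a non-resonant polynomial of degree two. In \cite{G} it is split into four equations, which are truncated and then diagonalized block by block. The blocks are measured in the Hilbert--Schmidt norm, which survives an entrywise division. In \cite{GP} operator norms are obtained at the price of a lemma of Delort--Szeftel type and of an assumption of off-diagonal decay. Both papers go on with a long study of Hamiltonian flows in two classes of functions.

We use instead one formula,
\begin{equation}\label{idea}
S=\sum_{k\in\Z^n}\int_\R W(\ka_kt)\,F_k\circ\phi^t\,\dd t .
\end{equation}
Here $F_k$ is the $k$-th Fourier mode of $F$, $\ka_k$ is the lower bound wanted for its divisors, and $W$ is an integrable function whose Fourier transform is $1/(ix)$ for $|x|\ge1$. This has three consequences.
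\begin{itemize}
\item The flow $\phi^t$ is unitary on each cluster. So $S$ inherits all the bounds of $F$ at once, whatever the size of the clusters. In particular its Hessian is bounded on the Sobolev phase space.
\item The formula makes sense, and is Lipschitz, for every value of the parameter. The iteration never restricts or extends a function of the parameter, and a single measure estimate covers all types of divisors.
\item For good parameters the equation is solved exactly, with no truncation error.
\end{itemize}
The nonlinear part of the proof is reduced to one estimate of a Poisson bracket. We sum Lie series instead of estimating compositions, and we stay on a domain of fixed size.

The individual tools are not new. The integral in \eqref{idea} is the solution of the Sylvester equation used by Bhatia, Davis and McIntosh \cite{BDM}, and similar filters appear in quasi-adiabatic continuation \cite{HW}. We have not seen it used in KAM theory for PDEs, although smooth cut-offs of scalar divisors are common (see e.g.\ \cite{EFK}). The off-diagonal gain \eqref{plus} comes from \cite{GT,G}. The measure estimate combines the monotonicity argument of \cite{EK} with the splitting into high and low modes of \cite{G}. Lie series (see \cite{P09}) and triangular homological equations (see \cite{EK,BP}) are classical.

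\medskip

Here is the result for the Klein--Gordon equation. Let $D\ge2$ and $m>0$. Let $(\Psi_a)_{a\in\mathcal E}$ be a real orthonormal basis of spherical harmonics on $\Sp^D$, and let $j_a$ be the degree of $\Psi_a$. Fix a set $\A\subset\mathcal E$ with $n$ elements and put $\Lc=\mathcal E\setminus\A$. For $\rho\in[1,2]^\A$, define $M_\rho\Psi_a=\rho_a\Psi_a$ if $a\in\A$ and $M_\rho\Psi_a=0$ if $a\in\Lc$. We consider
\begin{equation}\label{KG}
(\p_t^2-\Delta+m+\delta M_\rho)u=\eps g(x,u),\qquad x\in\Sp^D,
\end{equation}
with $g$ real analytic on $\Sp^D\times\R$. The linear frequencies are
$$\lambda_a=\sqrt{j_a(j_a+D-1)+m}\quad(a\in\Lc),$$
$$\om_{0,a}(\rho)=\sqrt{j_a(j_a+D-1)+m+\delta\rho_a}\quad(a\in\A).$$
Given actions $I\in[\frac12,2]^\A$, set
$$u_1(\theta,x)=\sum_{a\in\A}(2I_a/\om_{0,a})^{1/2}\cos\theta_a\,\Psi_a(x).$$
For $\eps=0$, the function $u_1(\theta+t\om_0,x)$ solves \eqref{KG}.

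\begin{theorem}\label{thmKG}
Let $s>D/2$. There are $\alpha>0$ depending only on $D$, and $\eps_*,\sigma,C>0$ depending on $D,m,\A,s,g$, with the following property. If $0<\delta\le1$ and $0<\eps\le\min(\eps_*,\delta^9)$, there are a closed set $\D'\subset[1,2]^n$ and a map $\om':\D'\to\R^n$ with
$$\meas([1,2]^n\setminus\D')\le C\eps^\alpha,\qquad |\om'-\om_0|_{C^1(\D')}\le C\eps .$$
For each $\rho\in\D'$ there is a function $u(\theta,x)$, real analytic in $\theta$ for $|\Im\theta|<\sigma/2$ and smooth in $x$, such that
$$\sup_{|\Im\theta|<\sigma/2}\|u(\theta,\cdot)-u_1(\theta,\cdot)\|_{H^s}\le C\eps^{1/3}$$
and $u(\theta+t\om'(\rho),x)$ is a linearly stable solution of \eqref{KG}.
\end{theorem}

For $D=2$ this contains \cite[Theorem 1.1]{G}, which assumes $\eps\le(\delta/(4\max_{\A}j_a))^{12}$ and bounds both errors by $\eps^{1/6}$. Higher dimensions were first treated in \cite{GP}.

Section \ref{s2} states the abstract theorem, which is \cite[Theorem 2.2]{G} with somewhat sharper bounds. Section \ref{s3} derives Theorem \ref{thmKG} from it. The abstract theorem is proved in Sections \ref{s4}--\ref{s6}. No result of \cite{G} or \cite{GP} is used.

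\section{Setting and abstract KAM theorem.}\label{s2}

\noindent{\bf Notations.} The variables are $x=(\theta,r,\zeta)$, with $\theta\in\T^n$, $r\in\R^n$, $\zeta=(\zeta_a)_{a\in\Lc}$ and $\zeta_a=(p_a,q_a)$. They will be complexified. The parameter $\rho$ runs over a compact set $\D\subset\R^p$. The pairing $\lan\cdot,\cdot\ran$ is bilinear, $|\cdot|$ is the Euclidean norm, $\lan k\ran=\max(1,|k|)$, and $\nabla$ is the gradient in $\zeta$. The operator $J$ acts on each $\zeta_a$ as $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The Hamiltonian vector field of a function $S$ is
$$X_S=(\p_rS,\,-\p_\theta S,\,J\nabla S).$$

\smallskip
\noindent{\bf Cluster structure on $\Lc$.} We are given $w:\Lc\to\{1,2,\dots\}$. The $j$-th cluster is $\{a: w_a=j\}$, and we assume that it has at most $C_0j^d$ elements. We write $\zeta_{[j]}$ for the part of a vector in the $j$-th cluster, and $M_{[j,l]}$ for the blocks of a matrix.

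\smallskip
\noindent{\bf Linear spaces.} For $s,\beta>0$, the complex spaces $Y_s$ and $L_\beta$ are defined by the norms
$$\|\zeta\|_s^2=\sum_jj^{2s}|\zeta_{[j]}|^2,\qquad|\zeta|_\beta=\sup_jj^\beta|\zeta_{[j]}| .$$
We put $Z=Y_s\cap L_\beta$, with the sum of the two norms.

\smallskip
\noindent{\bf Infinite matrices.} The space $\M_\beta$ consists of the matrices with
$$|M|_\beta=\sup_{j,l}\,(jl)^\beta\|M_{[j,l]}\|_*<\infty .$$
Here $\|\cdot\|_*$ is either the Hilbert--Schmidt norm, as in \cite{G}, or the operator norm. The proof is the same for both choices.

\smallskip
\noindent{\bf A class of Hamiltonian functions.} For $\sigma,\mu\in(0,1]$ let
$$\Oc^s(\sigma,\mu)=\{|\Im\theta|<\sigma,\ |r|<\mu^2,\ \|\zeta\|_s<\mu\},$$
where $\theta\in\C^n/2\pi\Z^n$. Distances are measured by $\|x\|_s=\max(|\theta|,|r|,\|\zeta\|_s)$. A function $f(x,\rho)$ is in $\Tc^{s,\beta}(\sigma,\mu,\D)$ if it is real for real $x$, if $f$, $\nabla f$, $\nabla^2f$ are holomorphic on $\Oc^s(\sigma,\mu)$ with values in $\C$, $Z$, $\M_\beta$, and if the following norm is finite. The norm $[f]^{s,\beta}_{\sigma,\mu,\D}$ is the supremum of
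$$|f|,\qquad\mu\|\nabla f\|_s,\qquad\mu|\nabla f|_\beta,\qquad\mu^2|\nabla^2f|_\beta,$$
and of the same quantities for the quotients $(f(\cdot,\rho)-f(\cdot,\rho'))/|\rho-\rho'|$.

\smallskip
\noindent{\bf Normal form.} A matrix $A$ is in normal form if it is real, symmetric, block diagonal and commutes with $J$. A Hamiltonian is in normal form if it reads
\begin{equation}\label{h}
h=\mathrm{const}(\rho)+\lan\om(\rho),r\ran+\tfrac12\lan\zeta,A(\rho)\zeta\ran
\end{equation}
with $\om$ real and $A$ in normal form. The unperturbed Hamiltonian is
$$h_0=\lan\om_0(\rho),r\ran+\tfrac12\sum_{a\in\Lc}\lambda_a(\rho)(p_a^2+q_a^2),$$
and $A_0$ is its matrix. Since $A_0$ is unbounded, we regard $h_0$ as a function on the dense set of points whose $\zeta$-component lies in
$$\Y=\{\zeta:\ \|\zeta\|_\Y=\|\zeta\|_s+\|A_0\zeta\|_s<\infty\}.$$
We call these points \emph{regular}.

\subsection{Hypotheses on the spectrum of $A_0$.}
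We assume that $\om_0$ is $C^1$ and that $\sup_a\Lip\lambda_a<\infty$. As in \cite{G}, the $C^1(\D)$-norm is the infimum of the norms of the extensions to $\R^p$. We fix $c_0>0$ and $0<\delta_0<1$. A $C^1$ map $\om:\D\to\R^n$ is \emph{close to $\om_0$} if $|\om-\om_0|_{C^1(\D)}<\delta_0$.

\smallskip
\noindent{\bf Hypothesis A1 -- Asymptotics.} For all $a,b\in\Lc$ and $\rho\in\D$,
$$\lambda_a\ge c_0w_a,\qquad|\lambda_a-\lambda_b|\ge c_0|w_a-w_b| .$$

\noindent{\bf Hypothesis A2 -- Non resonances.} Let $\om$ be close to $\om_0$ and $k\in\Z^n\setminus\{0\}$. Consider the four families of functions, indexed by $a,b\in\Lc$,
$$\lan k,\om\ran,\qquad\lan k,\om\ran+\lambda_a,\qquad\lan k,\om\ran+\lambda_a+\lambda_b,\qquad\lan k,\om\ran+\lambda_a-\lambda_b .$$
For each family, either all its members $\varphi$ satisfy $|\varphi|\ge\delta_0$ on $\D$, or there is a unit vector $\mathfrak z$ such that all its members satisfy
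\begin{equation}\label{trans}
\varphi(\rho+y\mathfrak z)-\varphi(\rho)\ge\delta_0y\qquad\text{whenever }y>0\text{ and }\rho,\ \rho+y\mathfrak z\in\D .
\end{equation}

\noindent{\bf Hypothesis A3 -- Second Melnikov condition in measure.} There are $\alpha_1,\alpha_2>0$ such that, for $\om$ close to $\om_0$, $\ka>0$ and $N\ge1$, the inequalities
$$|\lan k,\om\ran+\lambda_a-\lambda_b|\ge\ka\qquad(0<|k|\le N,\ a,b\in\Lc)$$
hold outside a subset of $\D$ of measure at most $C_0N^{\alpha_1}(\ka/\delta_0)^{\alpha_2}$.

\begin{remark}
In \cite{G} the lower bounds in A1--A3 are larger (they contain weights such as $1+|w_a-w_b|$), and the conditions in $\rho$ are written with derivatives. When $\D$ is convex, as in all the applications, those hypotheses imply ours.

For a general compact set, ``$\p_{\mathfrak z}\varphi\ge\delta_0$'' has to be read as \eqref{trans}. This is what the measure estimates of \cite{G} use, and a bound at the points of $\D$ alone would not suffice. Indeed, take $n=p=1$, $w_a=a$, $\om_0=\rho$, and let $\D\subset[1,2]$ consist of $N$ evenly spaced intervals of length $1/(2N)$. Let $\lambda_1(\rho)$ be the left end of the interval containing $\rho$, and $\lambda_a=10a$ for $a\ge2$. The pointwise hypotheses hold uniformly in $N$. Yet for $f=\eps(p_1\cos\theta+q_1\sin\theta)$ every real solution has $\sup_t|\zeta_1|\ge\eps/|\rho-\lambda_1|\ge2N\eps$.
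\end{remark}

\subsection{The abstract KAM theorem.}
By the \emph{data} we mean $n,p,d,s,\beta,\sigma,\mu$, $c_0,C_0,\alpha_1,\alpha_2$, the diameter of $\D$, $|\om_0|_{C^1}$ and $\sup_a\Lip\lambda_a$. The number $\delta_0$ is not among them. Constants $C,c>0$ depend only on the data.

\begin{theorem}\label{main}
Assume A1--A3, and let $s>0$, $\beta>0$. There are $\eps_0>0$, depending only on the data, and $\alpha=\alpha(d,\beta,\alpha_2)>0$ with the following property. If $f\in\Tc^{s,\beta}(\sigma,\mu,\D)$ and
$$[f]^{s,\beta}_{\sigma,\mu,\D}\le\eps<\min(\eps_0,\delta_0^4),$$
there is a closed set $\D'\subset\D$ with $\meas(\D\setminus\D')\le\eps^\alpha$ such that, for each $\rho\in\D'$, there is a real holomorphic symplectic diffeomorphism $\Phi$ from $\Oc^s(\sigma/2,\mu/2)$ onto an open subset of $\Oc^s(\sigma,\mu)$ which maps regular points to regular points and satisfies at these points
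\begin{equation}\label{conj}
(h_0+f)\circ\Phi=\lan\om(\rho),r\ran+\tfrac12\lan\zeta,A(\rho)\zeta\ran+\tilde f .
\end{equation}
Here $A$ is in normal form, $\tilde f$ is holomorphic on $\Oc^s(\sigma/2,\mu/2)$, and $\p_r\tilde f$, $\nabla\tilde f$, $\nabla^2\tilde f$, $\p_\theta\tilde f$ vanish for $r=\zeta=0$. Moreover
$$\|\Phi-\id\|_s\le C\eps^{1/3},\qquad|A-A_0|_\beta+|\om-\om_0|+\Lip(\om-\om_0)\le C\eps .$$
In particular all these quantities are at most $\eps^{1/6}$.
\end{theorem}

Let us draw the dynamical consequences. Write \eqref{conj} as $H\circ\Phi=H'$. The proof shows that $\Phi$ is also holomorphic for the topology of $\Y$. Differentiate \eqref{conj} at a regular point along a regular vector $v$. Since $\Phi$ is symplectic, $X_H\circ\Phi-\dd\Phi\,X_{H'}$ is skew-orthogonal to $\dd\Phi\,v$. These vectors are dense, so $\Phi$ conjugates the two vector fields. Hence $t\mapsto\Phi(\theta+t\om,0,0)$ solves the equations of $H$.

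In the new variables, the linearized equations along this solution give $\dot r=0$ and, for $r=0$, $\dot\zeta=JA\zeta$. The eigenvalues of $JA$ are purely imaginary, and $e^{tJA}$ is an isometry of $Y_s$. This is linear stability in the sense of \cite{G}.

\section{Applications.}\label{s3}

\subsection{The Klein--Gordon equation.}
We take $w_a=j_a+1$, $d=D-1$ and $\D=[1,2]^n$. Constants in this section may depend on $D,m,\A,s,g$, but not on $\delta\in(0,1]$. Let $\p_uG=g$ and
\begin{align*}
\hat u(\theta,r,\zeta)&=\sum_{a\in\A}\Big(\frac{2(I_a+r_a)}{\om_{0,a}}\Big)^{1/2}\cos\theta_a\,\Psi_a+\sum_{a\in\Lc}\lambda_a^{-1/2}p_a\Psi_a,\\
f&=-\eps\int_{\Sp^D}G(x,\hat u)\,\dd x .
\end{align*}
Then $\hat u$ maps the solutions of Hamilton's equations for $h_0+f$ to solutions of \eqref{KG}.

\begin{lemma}\label{AOK}
Hypotheses A1--A3 hold with $\delta_0=c\delta^2$, $\alpha_1=n+1$ and $\alpha_2=1/2$.
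\end{lemma}

\begin{proof}
The frequency $\lambda_a$ is positive, is a strictly increasing function of $j_a$, and equals $j_a+\frac{D-1}2+O(1/w_a)$. This gives A1.

We have $\p\om_{0,a}/\p\rho_a=\delta/(2\om_{0,a})$, and the $\lambda_a$ do not depend on $\rho$. So there is $c_1>0$ such that, for $c$ small and $\om$ close to $\om_0$, the derivative of $\lan k,\om\ran$ along $k/|k|$ is at least $c_1\delta\ge\delta_0$. This gives A2. It also shows that
\begin{equation}\label{strip}
\meas\{|\lan k,\om\ran+y|<\ka'\}\le C\ka'/\delta\qquad(k\ne0,\ y\in\R,\ \ka'>0).
\end{equation}

In A3 we may assume $\ka\le\delta_0$. By A1, only the pairs with $|w_a-w_b|\le CN$ matter. If $w_a,w_b\ge\ka^{-1/2}$, then $\lambda_a-\lambda_b$ is within $C\ka^{1/2}$ of one of $CN$ integers. For the other pairs, $\lambda_a-\lambda_b$ takes at most $CN\ka^{-1/2}$ values. Apply \eqref{strip} with $\ka'=C\ka^{1/2}$ in the first case and $\ka'=\ka$ in the second. The excluded measure is at most $CN^{n+1}\ka^{1/2}/\delta\le CN^{n+1}(\ka/\delta_0)^{1/2}$.
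\end{proof}

\begin{lemma}\label{FOK}
Let $\|\cdot\|_*$ be the operator norm. For $\sigma,\mu$ small enough, $[f]^{s,1/2}_{\sigma,\mu,\D}\le C\eps$.
\end{lemma}

\begin{proof}
The function $G$ extends holomorphically in $u$ to a complex neighbourhood $U$ of the range of $u_1$ for real $\theta$. Since $s>D/2$, for small $\sigma,\mu$ the functions $\hat u$ are bounded in $H^s$ and take values in a compact subset of $U$. By the usual composition estimates \cite[Chapter 13]{T}, $G(\cdot,\hat u)$, $g(\cdot,\hat u)$ and $V=\p_ug(\cdot,\hat u)$ are bounded holomorphic maps from $\Oc^s(\sigma,\mu)$ to $H^s\subset L^\infty$. So are their $\rho$-derivatives. Now $f$ does not depend on the $q_a$, and
$$\p_{p_a}f=-\frac{\eps}{\sqrt{\lambda_a}}\int g(x,\hat u)\Psi_a\,\dd x,\qquad\p_{p_a}\p_{p_b}f=-\frac{\eps}{\sqrt{\lambda_a\lambda_b}}\int V\Psi_a\Psi_b\,\dd x .$$
Thus $\nabla f$ is $O(\eps)$ in $Y_{s+1/2}\subset Z$. Multiplication by $V$ has norm $\|V\|_{L^\infty}$ on $L^2$, so $|\nabla^2f|_{1/2}\le C\eps$. The same bounds hold for $\p_\rho f$.
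\end{proof}

\begin{proof}[Proof of Theorem \ref{thmKG}]
We have $C\eps\le C\eps_*^{1/9}\delta^8<\delta_0^4$ for $\eps_*$ small, so Theorem \ref{main} applies. Put $\om'=\om$ and $u(\theta,\cdot)=\hat u(\Phi(\theta,0,0))$. This gives a linearly stable solution and the estimate of $u-u_1$.

A Lipschitz function $\varphi$ on $\R^n$ coincides, outside a set of arbitrarily small measure, with a $C^1$ function whose gradient is at most $C(n)\Lip\varphi$ \cite[\S6.6]{EG}. Removing a further set of measure $\eps^\alpha$ therefore gives the $C^1$ bound on $\om'-\om_0$.

Finally, by analytic continuation in $\theta$,
$$(-\Delta+m+\delta M_\rho)u=\eps g(x,u)-\lan\om',\p_\theta\ran^2u\qquad\text{for }|\Im\theta|<\sigma/2 .$$
If $u$ is holomorphic in $\theta$ with values in $H^{s'}$, $s'\ge s$, then so is the right-hand side. Hence $u$ is holomorphic with values in $H^{s'+2}$. By induction $u$ is smooth in $x$.
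\end{proof}

\begin{remark}
The application to the regularized harmonic oscillator in \cite[\S3.2]{G} consists in checking the hypotheses of the abstract theorem. We have nothing to change in it.
\end{remark}

\section{Poisson brackets and Hamiltonian flows.}\label{s4}

From now on, the norm of an object depending on $\rho$ means its supremum over $\D$ plus its Lipschitz constant, unless $\rho$ is said to be fixed. Linear and bilinear estimates carry over to these norms. In all our spaces, a locally bounded map with holomorphic entries is holomorphic.

\subsection{Jets of functions.}
For $\frac12\le\nu\le1$, put $\Oc_\nu=\Oc^s(\nu\sigma,\nu\mu)$ and
$$[f]_\nu=\sup_{\Oc_\nu}\big(|f|+\|\nabla f\|_Z+|\nabla^2f|_\beta\big).$$
This is a Banach norm on holomorphic functions, and $[f]_1\le C[f]^{s,\beta}_{\sigma,\mu,\D}$. Whenever we write $\Oc_{\nu-\eta}$, we assume $\eta>0$ and $\nu-\eta\ge\frac12$. The set $\Oc_\nu$ contains the ball of radius $\sigma\mu^2\eta$ about each point of $\Oc_{\nu-\eta}$. So a Cauchy estimate from $\Oc_\nu$ to $\Oc_{\nu-\eta}$ costs a factor $C/\eta$.

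We give degree $1$ to $\zeta$ and degree $2$ to $r$. The part of degree $m$ of $f$ is
$$\frac1{2\pi}\int_0^{2\pi}e^{-imy}f(\theta,e^{2iy}r,e^{iy}\zeta)\,\dd y .$$
The \emph{jet} $f^T$ is the sum of the parts of degree $0$, $1$ and $2$. The formula shows that
\begin{equation}\label{jetbound}
[f^T]_\nu\le3[f]_\nu .
\end{equation}
A jet has the form
$$F=F_\theta(\theta)+\lan F_r(\theta),r\ran+\lan F_\zeta(\theta),\zeta\ran+\tfrac12\lan\zeta,F_{\zeta\zeta}(\theta)\zeta\ran$$
with $F_{\zeta\zeta}$ symmetric. Since $\nabla F=F_\zeta+F_{\zeta\zeta}\zeta$, the norm $[F]_\nu$ is equivalent, uniformly in $\nu$, to the supremum over $|\Im\theta|<\nu\sigma$ of
\begin{equation}\label{coef}
|F(\theta)|_\jet=|F_\theta|+|F_r|+\|F_\zeta\|_Z+\|F_{\zeta\zeta}\|_{Y_s\to Z}+|F_{\zeta\zeta}|_\beta .
\end{equation}

The jets which generate our transformations are slightly better. We set
\begin{equation}\label{plus}
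|M|_{\beta+}=\sup_{j,l}\,(1+|j-l|)(jl)^\beta\|M_{[j,l]}\|_*,
\end{equation}
$$[S]^+_\nu=[S]_\nu+[\p_\theta S]_\nu+\sup_{|\Im\theta|<\nu\sigma}|S_{\zeta\zeta}|_{\beta+}.$$
The sum $\sum_ll^{-2\beta}(1+|j-l|)^{-1}$ is bounded uniformly in $j$, because its general term is at most $l^{-1-2\beta}+(1+|j-l|)^{-1-2\beta}$. Therefore
\begin{equation}\label{prod}
|MM'|_\beta+|M'M|_\beta\le C|M|_{\beta+}|M'|_\beta .
\end{equation}

\subsection{Poisson brackets.}
We write $X_Sf$ for the derivative of $f$ along $X_S$, that is, for the Poisson bracket
$$X_Sf=\lan\p_rS,\p_\theta f\ran-\lan\p_\theta S,\p_rf\ran+\lan J\nabla S,\nabla f\ran .$$
If $S$ and $f$ have degrees $m$ and $m'$, then $X_Sf$ has degree $m+m'-2$.

\begin{lemma}\label{bracket}
If $S$ is a jet, then $[X_Sf]_{\nu-\eta}\le C\eta^{-1}[S]^+_\nu[f]_\nu$.
\end{lemma}

\begin{proof}
Put $M=S_{\zeta\zeta}$, $b_l=\nabla\p_{\theta_l}S$ and $f_l=\p_{r_l}f$. Since $\p_rS$ and $M$ depend only on $\theta$,
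\begin{align*}
\nabla X_Sf&=X_S\nabla f-\sum_lf_l\,b_l-MJ\nabla f,\\
\nabla^2X_Sf&=X_S\nabla^2f-\sum_l\big(f_l\,\p_{\theta_l}M+b_l\otimes\nabla f_l+\nabla f_l\otimes b_l\big)\\
&\qquad+(\nabla^2f)JM-MJ\nabla^2f .
\end{align*}
We have $\|X_S\|_s\le C[S]^+_\nu$ on $\Oc_\nu$. So Cauchy's estimate, in the spaces $\C$, $Z$ and $\M_\beta$, bounds $X_Sf$, $X_S\nabla f$ and $X_S\nabla^2f$ as required. It also gives $|f_l|+\|\nabla f_l\|_Z\le C\eta^{-1}[f]_\nu$. Together with $|y\otimes z|_\beta\le|y|_\beta|z|_\beta$, this bounds the two sums. The term $MJ\nabla f$ is bounded by \eqref{coef}, and the last two terms by \eqref{prod}.
\end{proof}

\subsection{Hamiltonian flows.}

\begin{lemma}\label{lie}
There is a constant $C_1$ with the following property. Let $S$ be a real jet with $q=C_1\eta^{-1}[S]^+_\nu\le\frac12$. Then for $0\le t\le1$ the flow of $X_S$ is a real holomorphic symplectic map $\Phi_S^t:\Oc_{\nu-\eta}\to\Oc_{\nu-\eta/2}$, and $\|\Phi^t_S-\id\|_s\le C[S]_\nu^+$. Moreover
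$$f\circ\Phi_S^t=\sum_{m\ge0}\frac{t^m}{m!}X_S^mf,\qquad\frac1{m!}[X_S^mf]_{\nu-\eta}\le q^m[f]_\nu .$$
\end{lemma}

\begin{proof}
The field $X_S$ is holomorphic and bounded by $C[S]^+_\nu$. If $C_1$ is large, the orbits starting in $\Oc_{\nu-\eta}$ therefore stay in $\Oc_{\nu-\eta/2}$ for complex times $|t|<2$. The flow is symplectic because the field is Hamiltonian, and the series is the Taylor series in $t$. Applying Lemma \ref{bracket} $m$ times with loss $\eta/m$ gives $[X_S^mf]_{\nu-\eta}\le(Cm\eta^{-1}[S]_\nu^+)^m[f]_\nu$. We conclude with $m^m\le e^mm!$.
\end{proof}

\section{Homological equation.}\label{s5}

In this section $h$ is a normal form \eqref{h}, $\ka>0$, and
\begin{equation}\label{small}
|\om-\om_0|+|A-A_0|_\beta\le c\delta_0,\qquad\ka\le c\delta_0,
\end{equation}
where $c\le\frac18\min(1,c_0)$ is a small constant. The flow of $h$ is
$$\phi^t(\theta,r,\zeta)=(\theta+t\om,\ r,\ e^{tJA}\zeta).$$
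We put $\ka_k=\ka\lan k\ran^{-\tau}$, where
$$\alpha_3=\min\Big(\frac12,\ \alpha_2,\ \frac{\alpha_2\beta}{2d+2}\Big),\qquad\tau=\frac{\alpha_1+2d+n+3}{\alpha_3}.$$

\subsection{The divisors.}
For $j\in\Z\setminus\{0\}$, let $E_j$ be the space of vectors supported in the cluster $|j|$ and such that $J\zeta=i\sgn(j)\zeta$. The vectors $(1,-i\sgn j)/\sqrt2$, placed at the sites of this cluster, form an orthonormal basis of $E_j$. Since $A$ is in normal form, it preserves $E_j$, and there $JA=i\Lambda_j$ with $\Lambda_j=\sgn(j)A|_{E_j}$ Hermitian. We also set $E_0=\C$ and $\Lambda_0=0$.

Let $\hat F(k)$ be the Fourier coefficients of a jet $F$. Restricting $\hat F_{\zeta\zeta}(k)$ gives a bilinear form on each $E_j\times E_l$ with $jl\ne0$. We view the restrictions of $\hat F_\zeta(k)$ as forms on $E_j\times E_0$, and the $n+1$ numbers $\hat F_\theta(k)$, $\hat F_r(k)$ as forms on $E_0\times E_0$. The matrices $V$ of these forms are the \emph{components of type $(k,j,l)$} of $F$. Composition with $\phi^t$ replaces $V$ by $e^{itL}V$, where
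$$LV=L_{kjl}V=\lan k,\om\ran V+{}^t\!\Lambda_jV+V\Lambda_l .$$
The operator $L$ is Hermitian for the Hilbert--Schmidt product. Its eigenvalues are the divisors.

We call the type $(k,j,l)$ \emph{resonant} if $k=0$ and $j+l=0$. Let $F^\nf$ be the sum of the resonant components of $F$. Explicitly,
$$F^\nf=\hat F_\theta(0)+\lan\hat F_r(0),r\ran+\tfrac14\lan\zeta,(B-JBJ)\zeta\ran,$$
where $B$ is the block diagonal part of $\hat F_{\zeta\zeta}(0)$. A block diagonal matrix satisfies $\|B\|_{Y_s\to Z}\le2|B|_\beta$, so $[F^\nf]_\nu\le C[F]_\nu$. If $F$ is real, $h+F^\nf$ is a normal form.

Write $L=L^0+P$, where $L^0$ is obtained on replacing $A$ by $A_0$. Then $L^0$ is diagonal, with entries
\begin{equation}\label{diag}
\lan k,\om\ran+\sgn(j)\lambda_a+\sgn(l)\lambda_b\qquad(w_a=|j|,\ w_b=|l|),
\end{equation}
a term being absent if its index $j$ or $l$ is zero. By \eqref{small},
\begin{equation}\label{P}
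\|P\|\le c\delta_0\big(\lan j\ran^{-2\beta}+\lan l\ran^{-2\beta}\big).
\end{equation}
By A1, $|\sgn(j)\lambda_a+\sgn(l)\lambda_b|\ge c_0|j+l|$. So there is a constant $C_2$ such that, for all $\rho$,
\begin{equation}\label{far}
|j+l|>C_2|k|\quad\Longrightarrow\quad\text{the eigenvalues of $L$ have modulus}\ \ge\tfrac12c_0|j+l| .
\end{equation}

Let $\D(h,\ka)$ be the closed set of those $\rho$ for which no $L_{kjl}$ of non-resonant type has an eigenvalue in $(-\ka_k,\ka_k)$.

\begin{lemma}\label{measure}
$\meas(\D\setminus\D(h,\ka))\le C(\ka/\delta_0)^{\alpha_3}$.
\end{lemma}

\begin{proof}
By \eqref{far}, only the types with $k\ne0$ and $|j+l|\le C_2|k|$ matter. Fix $k$, and put $z=\ka_k/\delta_0$ and $R=z^{-1/(4d+4)}\ge1$.

Extend the Lipschitz map $\om-\om_0$ to $\R^p$ and mollify it. As $c$ is small, this gives a $C^1$ map $\tilde\om$, close to $\om_0$, with $|\lan k,\om-\tilde\om\ran|\le\ka_k$ on $\D$. We replace $\om$ by $\tilde\om$ in $L$. It is then enough to measure the set where some $L$ has an eigenvalue in $(-2\ka_k,2\ka_k)$.

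\emph{High modes: $jl<0$ and $|j|,|l|>R$.} By \eqref{P}, such an eigenvalue forces $|\lan k,\tilde\om\ran+\lambda_a-\lambda_b|<2\ka_k+\delta_0R^{-2\beta}$ for some $a,b$. By A3, these types together exclude a measure at most $C|k|^{\alpha_1}(2z+R^{-2\beta})^{\alpha_2}$.

\emph{The other types.} They satisfy $|j|,|l|\le R+C_2|k|$, so they have at most $C(R|k|)^{2d+2}$ eigenvalues in all. For each type, up to a common sign, the entries \eqref{diag} belong to one of the families of A2, for $k$ or for $-k$. In the first alternative of A2, \eqref{P} shows that all eigenvalues have modulus at least $\delta_0/2\ge2\ka_k$. In the second, \eqref{P} shows that
$$\pm\big(L(\rho+y\mathfrak z)-L(\rho)\big)\ge\tfrac12\delta_0y$$
as Hermitian operators. By the min-max principle, the ordered eigenvalues of $\pm L$ satisfy the same inequality. On a line parallel to $\mathfrak z$, each of them thus lies in $(-2\ka_k,2\ka_k)$ on a set of diameter at most $8z$. By Fubini's theorem these types exclude a measure at most $C(R|k|)^{2d+2}z=C|k|^{2d+2}z^{1/2}$.

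The total for $k$ is at most $C|k|^{\alpha_1+2d+2}z^{\alpha_3}=C|k|^{-n-1}(\ka/\delta_0)^{\alpha_3}$, which is summable in $k$.
\end{proof}

\subsection{The solution.}
Let $\chi$ be a smooth, real, odd function equal to $1/x$ for $|x|\ge1$. Define $W$ by $\int W(t)e^{itx}\dd t=-i\chi(x)$. Then $W$ is real. Since $\chi\in H^2(\R)$, we have $(1+t^2)W\in L^2$, hence $(1+|t|)W\in L^1$. By scaling and the spectral theorem, for $\gamma>0$,
\begin{equation}\label{filter}
\int_\R W(\gamma t)e^{itL}\,\dd t=(iL)^{-1}\quad\text{if $L$ has no eigenvalue in }(-\gamma,\gamma),
\end{equation}
and
\begin{equation}\label{moment}
\int_\R|W(\gamma t)|\,(1+\lan k\ran|t|)\,\dd t\le C\big(\gamma^{-1}+\lan k\ran\gamma^{-2}\big).
\end{equation}

\begin{proposition}\label{homo}
There is a linear operator $\K$ on jets, defined for all $\rho\in\D$ and preserving degree and reality, such that $S=\K F$ satisfies
\begin{equation}\label{Sbound}
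[S]^+_{\nu-\eta}\le C\ka^{-2}\eta^{-2\tau-n-2}[F]_\nu .
\end{equation}
For $\rho\in\D(h,\ka)$ we have, at regular points,
\begin{equation}\label{eqhomo}
X_Sh=F^\nf-F .
\end{equation}
\end{proposition}

\begin{proof}
Put $F^\circ=F-F^\nf$. Its Fourier coefficients satisfy
$$a_k:=|\hat F^\circ(k)|_\jet\le Ce^{-\nu\sigma|k|}[F]_\nu .$$
Composition with $\phi^t$ acts on the $k$-th coefficient by
$$U_k(t):(F_\theta,F_r,F_\zeta,F_{\zeta\zeta})\mapsto e^{it\lan k,\om\ran}\big(F_\theta,\ F_r,\ {}^t\!EF_\zeta,\ {}^t\!EF_{\zeta\zeta}E\big),\qquad E=e^{tJA}.$$
We define $S$ by
\begin{equation}\label{defS}
\hat S(k)=\int_\R W(\ka_kt)\,U_k(t)\hat F^\circ(k)\,\dd t,
\end{equation}
the integral being taken entry by entry. This preserves degree and reality.

The matrix $E$ is block diagonal and unitary. For fixed $\rho$, the map $U_k(t)$ therefore preserves each of the five norms in \eqref{coef}. By Duhamel's formula, the blocks of $E$ are $C|t|$-Lipschitz in $\rho$ in operator norm. Hence
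$$|U_k(t)\hat F^\circ(k)|_\jet\le C(1+\lan k\ran|t|)\,a_k .$$
Each of our norms is a supremum of linear forms involving finitely many entries, so it can be brought inside the integral. By \eqref{moment},
\begin{equation}\label{Sk}
|\hat S(k)|_\jet\le C\lan k\ran\ka_k^{-2}a_k .
\end{equation}

We turn to the norm \eqref{plus}. Each block of $\hat S_{\zeta\zeta}(k)$ is made of four components, and $\big||j|-|l|\big|\le|j+l|$. So we need to gain a factor $1+|j+l|$ on the component of type $(k,j,l)$. If $|j+l|\le C_2|k|$, this factor is at most $C\lan k\ran$, and we use \eqref{Sk}. If $|j+l|>C_2|k|$, then by \eqref{far} and \eqref{filter} the component is unchanged, for every $\rho$, when $\ka_k$ is replaced in \eqref{defS} by $\gamma=\frac12c_0|j+l|$. The same estimate then applies to this component alone, and \eqref{moment} gives a factor $C\lan k\ran/|j+l|$. In both cases
$$|\hat S_{\zeta\zeta}(k)|_{\beta+}\le C\lan k\ran^2\ka_k^{-2}a_k .$$
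Summing the Fourier series on $|\Im\theta|<(\nu-\eta)\sigma$, we obtain
$$[S]^+_{\nu-\eta}\le C\ka^{-2}[F]_\nu\sum_k\lan k\ran^{2\tau+2}e^{-\sigma\eta|k|},$$
which gives \eqref{Sbound}.

If $\rho\in\D(h,\ka)$, then \eqref{filter} shows that $iL$ maps each component of $S$ to the corresponding component of $F^\circ$. This means that
\begin{equation}\label{explicit}
-X_Sh=\lan\om,\p_\theta S\ran+\lan\nabla S,JA\zeta\ran=F^\circ
\end{equation}
for finitely supported $\zeta$. Such vectors are dense in $\Y$, and \eqref{eqhomo} follows.
\end{proof}

The next lemma deals with the unboundedness of $h$.

\begin{lemma}\label{regular}
Fix $\rho\in\D(h,\ka)$, and assume that $S=\K F$ satisfies the hypothesis of Lemma \ref{lie}. Then an orbit $\Phi_S^t(x)$, $0\le t\le1$, starting at a regular point of $\Oc_{\nu-\eta}$ is a $C^1$ curve for the topology of $\Y$, and
$$1+\|\zeta(1)\|_\Y\le e^{C([S]^+_\nu+[F]_\nu)}\big(1+\|\zeta(0)\|_\Y\big).$$
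\end{lemma}

\begin{proof}
The linear and quadratic parts of \eqref{explicit} read
$$AJS_\zeta=\lan\om,\p_\theta\ran S_\zeta-F^\circ_\zeta,\qquad AJS_{\zeta\zeta}=S_{\zeta\zeta}JA+\lan\om,\p_\theta\ran S_{\zeta\zeta}-F^\circ_{\zeta\zeta}.$$
Since $A-A_0$ is bounded on $Y_s$, it follows that $JS_\zeta(\theta)\in\Y$ and that $JS_{\zeta\zeta}(\theta)$ is a bounded operator on $\Y$. Both are holomorphic in $\theta$, with norms at most $C([S]^+_\nu+[F]_\nu)$. The affine equation $\dot\zeta=JS_\zeta(\theta(t))+JS_{\zeta\zeta}(\theta(t))\zeta$ can thus be solved in $\Y$. Uniqueness and Gronwall's inequality give the lemma.
\end{proof}

\section{Proof of the KAM theorem.}\label{s6}

We set $f_0=f$, so that $[f_0]_1\le C\eps$, and
$$\nu_j=\tfrac34+2^{-j-2},\qquad\eta_j=2^{-j-6},\qquad\ka^{(j)}=2^{-j}\eps^{1/3}.$$
Thus $\nu_0=1$ and $\nu_{j+1}=\nu_j-8\eta_j$. We construct normal forms $h_j$ and real functions $f_j$, defined for all $\rho\in\D$. The functions $f_j$ stay of size $\eps$, and only their jets tend to zero. We write $e_j=[f_j^T]_{\nu_j}$.

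\subsection{The KAM step.}

\begin{lemma}\label{step}
There is $K\ge2$, depending only on the data, such that the following holds for $\eps_0$ small. Assume that
\begin{equation}\label{hyp}
[h_j-h_0]_{\nu_j}\le\eps^{2/3},\qquad[f_j]_{\nu_j}\le\eps^{2/3},\qquad K^{j+1}e_j\le\eps^{2/3}.
\end{equation}
Then there are real jets $F_j$, $S_j$, a normal form $h_{j+1}$ and a real function $f_{j+1}$ such that, with $\nu=\nu_j-6\eta_j$,
\begin{align}
[F_j]_\nu+[h_{j+1}-h_j]_{\nu_{j+1}}+[f_{j+1}-f_j]_{\nu_{j+1}}&\le K^{j+1}e_j,\label{e1}\\
\eta_j^{-1}[S_j]^+_\nu&\le K^{j+1}\eps^{-2/3}e_j,\label{e2}\\
e_{j+1}&\le K^{j+1}\eps^{-2/3}e_j^2 .\label{e3}
\end{align}
The map $\Phi_j=\Phi^1_{S_j}$ sends $\Oc_{\nu_{j+1}}$ into $\Oc_\nu$. For $\rho\in\D(h_j,\ka^{(j)})$ it satisfies the conclusion of Lemma \ref{regular} and, at regular points,
\begin{equation}\label{conjj}
(h_j+f_j)\circ\Phi_j=h_{j+1}+f_{j+1}.
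\end{equation}
\end{lemma}

\begin{proof}
Since $\delta_0>\eps^{1/4}$, condition \eqref{small} holds for $h_j$ and $\ka^{(j)}$ when $\eps_0$ is small. Let $\K$ be the operator given by Proposition \ref{homo}. We write $a\lesssim b$ for $a\le C^{j+1}b$, with $C$ independent of $K$. Thus $\eta_j^{-1}\lesssim1$ and $(\ka^{(j)})^{-2}\lesssim\eps^{-2/3}$. Each use of Lemma \ref{bracket} or of Proposition \ref{homo} lowers the index of the domain by $\eta_j$.

Let $R=f_j-f_j^T$, and define a linear operator on jets by
$$\mathcal NF=(X_{\K F}R)^T .$$
As $R$ contains only terms of degree at least $3$, the operator $\mathcal N$ raises the degree. Hence $\mathcal N^3=0$, and
\begin{equation}\label{tri}
F=(1+\mathcal N+\mathcal N^2)f_j^T\qquad\text{solves}\qquad F=f_j^T+(X_{\K F}R)^T .
\end{equation}
By \eqref{Sbound}, Lemma \ref{bracket} and \eqref{jetbound}, the norm of $\mathcal N$, with a loss $2\eta_j$, is $\lesssim\eps^{-2/3}[f_j]_{\nu_j}\le1$. Put $F_j=F$, $S_j=S=\K F$ and $v=F^\nf-F+X_Sf_j$. We obtain in turn
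$$[F]_{\nu_j-4\eta_j}\lesssim e_j,\qquad[S]^+_{\nu_j-5\eta_j}\lesssim\eps^{-2/3}e_j,\qquad[v]_\nu\lesssim e_j .$$
If $K$ is large, the last inequality in \eqref{hyp} allows us to apply Lemma \ref{lie} from $\Oc_\nu$ to $\Oc_{\nu_{j+1}}$. It gives
$$Q=\sum_{m\ge1}\frac{X_S^mv}{(m+1)!},\qquad[Q]_{\nu_{j+1}}\lesssim\eps^{-2/3}e_j^2\le e_j .$$
We define
$$h_{j+1}=h_j+F^\nf,\qquad f_{j+1}=f_j-F+X_Sf_j+Q .$$
Then \eqref{e1} and \eqref{e2} hold for $K$ large. By \eqref{tri},
$$f_{j+1}^T=(X_Sf_j^T+Q)^T,$$
so Lemma \ref{bracket} and \eqref{jetbound} give \eqref{e3}.

Finally, let $\rho\in\D(h_j,\ka^{(j)})$. By \eqref{eqhomo}, $X_S(h_j+f_j)=v$ at regular points. By Lemma \ref{regular} we may integrate this identity along the flow:
$$(h_j+f_j)\circ\Phi_j=h_j+f_j+\int_0^1v\circ\Phi_S^t\,\dd t=h_j+f_j+v+Q .$$
This is \eqref{conjj}.
\end{proof}

\subsection{Iteration.}
Put $y_j=K^{j+2}\eps^{-2/3}e_j$. Then $y_0\le C\eps^{1/3}\le\frac12$, and \eqref{e3} reads $y_{j+1}\le y_j^2$. As long as the construction goes on, we therefore have $\sum y_j\le2y_0$. Hence the right-hand sides of \eqref{e1} add up to at most $C\eps$, and those of \eqref{e2} to at most $C\eps^{1/3}$. For $\eps_0$ small this gives \eqref{hyp} at the next step, so the construction never stops.

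Let $\D'=\bigcap_j\D(h_j,\ka^{(j)})$. This set is closed and, by Lemma \ref{measure},
$$\meas(\D\setminus\D')\le C\sum_j\big(2^{-j}\eps^{1/3}/\delta_0\big)^{\alpha_3}\le C\eps^{\alpha_3/12}\le\eps^\alpha,\qquad\alpha=\alpha_3/13 .$$

\subsection{Transition to the limit and proof of Theorem \ref{main}.}
By \eqref{e1}, $h_j-h_0$ and $f_j$ converge for the norm $[\cdot]_{3/4}$. The limit $h_\infty$ of $h_j$ is a normal form with $[h_\infty-h_0]_{3/4}\le C\eps$, which gives the bounds on $\om$ and $A$. The limit $f_\infty$ of $f_j$ has zero jet, since $e_j\to0$. We let $\tilde f$ be $f_\infty$ plus the constant term of $h_\infty$.

Fix $\rho\in\D'$ and put $\Phi^{(j)}=\Phi_0\circ\dots\circ\Phi_{j-1}:\Oc_{\nu_j}\to\Oc_1$. By Lemma \ref{lie} and \eqref{e2}, $\|\Phi^{(j)}-\id\|_s\le C\eps^{1/3}$. Cauchy's estimate then bounds $\dd\Phi^{(j)}$ by $C/\eta_j$ on $\Oc_{\nu_j-6\eta_j}$. Consequently, on $\Oc_{3/4}$,
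$$\|\Phi^{(j+1)}-\Phi^{(j)}\|_s=\|\Phi^{(j)}\circ\Phi_j-\Phi^{(j)}\|_s\le C\eta_j^{-1}[S_j]^+_{\nu_j-6\eta_j},$$
which is summable. The limit $\Phi$ is real, holomorphic and symplectic, and $\|\Phi-\id\|_s\le C\eps^{1/3}$. In particular $\Phi$ maps $\Oc_{1/2}$ into $\Oc_{3/4}$, and $\|\dd\Phi-\id\|\le\frac12$ on $\Oc_{1/2}$. Since $\Oc_{1/2}$ becomes convex when $\theta$ is lifted to $\C^n$, the map $\Phi$ is a diffeomorphism of $\Oc_{1/2}$ onto an open set.

It remains to pass to the limit in the identity
$$(h_0+f)\big(\Phi^{(j)}(x)\big)=(h_j+f_j)(x),$$
which follows from \eqref{conjj} for every regular $x=(\theta,r,\zeta)\in\Oc_{1/2}$. Let $\zeta^j$ be the last component of $\Phi^{(j)}(x)$, and $\zeta^\infty$ its limit in $Y_s$. Lemma \ref{regular}, \eqref{e1} and \eqref{e2} give $\|\zeta^j\|_\Y\le C(1+\|\zeta\|_\Y)$. By Fatou's lemma $\zeta^\infty$ obeys the same bound. So $\Phi$ preserves regular points, and it is locally bounded, hence holomorphic, for the topology of $\Y$. The only unbounded term in the identity converges, because
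$$\lan\zeta^j,A_0\zeta^j\ran-\lan\zeta^\infty,A_0\zeta^\infty\ran=\lan\zeta^j-\zeta^\infty,A_0(\zeta^j+\zeta^\infty)\ran\longrightarrow0 .$$
This gives \eqref{conj} and completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{AS} T. Alazard, C. Shao, \emph{KAM via standard fixed point theorems}, arXiv:2312.13971.

\bibitem{BP} J. Bernier, M. Procesi, \emph{Lagrangian invariant tori for completely resonant nonlinear Schr\"odinger equations}, arXiv:2610.26044.

\bibitem{BCP} M. Berti, L. Corsi, M. Procesi, \emph{An abstract Nash--Moser theorem and quasi-periodic solutions for NLW and NLS on compact Lie groups and homogeneous manifolds}, arXiv:1311.6943.

\bibitem{BDM} R. Bhatia, C. Davis, A. McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983), 45--67.

\bibitem{B} J. Bourgain, \emph{Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations}, Ann. of Math. 148 (1998), 363--439.

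\bibitem{EFK} L. H. Eliasson, B. Fayad, R. Krikorian, \emph{KAM-tori near an analytic elliptic fixed point}, arXiv:1401.5748.

\bibitem{EK} L. H. Eliasson, S. B. Kuksin, \emph{KAM for the nonlinear Schr\"odinger equation}, Ann. of Math. 172 (2010), 371--435.

\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{F} J. F\'ejoz, \emph{A proof of the invariant torus theorem of Kolmogorov}, arXiv:1102.0923.

\bibitem{G} B. Gr\'ebert, \emph{KAM for KG on $\Sp^2$ and for the quantum harmonic oscillator on $\R^2$}, arXiv:1410.8084.

\bibitem{GP} B. Gr\'ebert, E. Paturel, \emph{KAM for the Klein Gordon equation on $\Sp^d$}, arXiv:1601.00610.

\bibitem{GT} B. Gr\'ebert, L. Thomann, \emph{KAM for the quantum harmonic oscillator}, Comm. Math. Phys. 307 (2011), 383--427.

\bibitem{HW} M. B. Hastings, X.-G. Wen, \emph{Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance}, Phys. Rev. B 72 (2005), 045141.

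\bibitem{K} S. B. Kuksin, \emph{Analysis of Hamiltonian PDEs}, Oxford University Press, 2000.

\bibitem{P96} J. P\"oschel, \emph{A KAM-theorem for some nonlinear partial differential equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 23 (1996), 119--148.

\bibitem{P09} J. P\"oschel, \emph{KAM \`a la R}, arXiv:0909.1015.

\bibitem{T} M. E. Taylor, \emph{Partial differential equations III. Nonlinear equations}, Springer, 1996.

\end{thebibliography}

\end{document}
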